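\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Integral Chow--K\"unneth decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we find infinitely many locally complete families of polarized hyperk\"ahler varieties of $K3^{[n]}$-type on which all K\"unneth components of the diagonal are classes of integral algebraic cycles. We also construct Chow--K\"unneth decompositions with integral coefficients for: (a) direct factors of products of Jacobians; (b) Hilbert schemes of points on a $K3$ surface, where the decomposition lifts the multiplicative one of Vial; (c) the variety of lines on a cubic threefold or fourfold with a decomposition of the diagonal.
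\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$ with torsion free cohomology. The class of its diagonal is the sum of the K\"unneth projectors
\[
\pi^i_{X,\mathrm{hom}}\in \HH^{2d-i}(X,\Z)\otimes \HH^i(X,\Z),\qquad 0\leq i\leq 2d.
\]
We say that $X$ has the \textit{integral K\"unneth property} if each of them is the class of an element of $\CH^d(X\times X)$. An \textit{integral Chow--K\"unneth decomposition} is a choice of such elements which are orthogonal idempotents with sum $\Delta_X$. With rational coefficients both are expected to exist on every $X$; see \cite{murre}.

Shen \cite{shen} proposed to use integral coefficients to tell special varieties from their deformations. He considered the restriction of the problem to the generic point of one factor, and called a solution a \textit{birational Chow--K\"unneth decomposition}. He constructed one for Jacobians, for the Hilbert schemes $S^{[n]}$ of a $K3$ surface, and for the variety of lines on a stably rational cubic threefold or fourfold. On the whole motive he treated $S^{[2]}$, and he expected Vial's rational decomposition \cite{vial} of $S^{[n]}$ to have an integral version. He also asked whether a generic deformation of $S^{[n]}$ has a birational Chow--K\"unneth decomposition. On such deformations the K\"unneth projectors are rationally algebraic by Charles and Markman \cite{cm}. Birational decompositions with rational coefficients are studied in \cite{vial bir}, and integral decompositions of \'etale motives in \cite{rs}.

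We prove the following.
\begin{enumerate}
\item For every $n\geq 2$ there are infinitely many $20$-dimensional families of polarized varieties of $K3^{[n]}$-type all of whose members have the integral K\"unneth property. (Theorem \ref{thm deform} and Corollary \ref{cor families})
\item If $S$ is a smooth projective surface with $\HH_1(S,\Z)=0$, then $S^{[n]}$ has an integral Chow--K\"unneth decomposition for all $n$. (Theorem \ref{thm Hilb})
\item For a $K3$ surface this decomposition lifts Vial's, so it is multiplicative modulo torsion. (Theorem \ref{thm K3})
\item A direct factor of a product of Jacobians has an integral Chow--K\"unneth decomposition. (Theorem \ref{thm jac})
\item So does the variety of lines on a cubic threefold or fourfold which has a decomposition of the diagonal. (Theorem \ref{thm cubic})
\end{enumerate}

The very general member of a family in (1) has Picard number one, so it is not birational to a moduli space of sheaves on a $K3$ surface. The proof has two steps. We first write the K\"unneth projectors of $S^{[n]}$, without denominators, in terms of the Chern classes of three $K$-theory classes. These classes do not survive a general deformation. However, if the polarization is congruent to half the exceptional divisor modulo a sufficiently divisible integer, then they are congruent to classes that do survive. This is enough to remove the denominators one prime at a time.

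Statements (2) and (4) adapt the Steenrod--Dold splitting of symmetric products \cite{dold}. For the Jacobian itself an integral grading on Chow groups goes back to Moonen and Polishchuk \cite{mp}. The sum correspondence on Hilbert schemes was used in integral cohomology by Qin and Wang \cite{qw}.

Two problems remain open. First, (1) is a statement about cohomology classes, and we do not prove that the cycles can be chosen idempotent. What follows for Shen's question is that a negative answer on these families would require a homologically trivial correspondence which is not nilpotent. Second, our method does not reach the variety of lines on a very general cubic fourfold, so it does not decide whether such a cubic is stably rational. We refer to \cite{bbpz, egfs} for the state of that problem.

\textit{Conventions}. We work over $\C$. Chow groups and Chow motives $\h(X)$ have integral coefficients unless stated otherwise. Correspondences act covariantly, ${}^t\Gamma$ is the transpose of $\Gamma$, and $\LL$ is the Lefschetz motive. We compose correspondences by refined intersection. A composition is thus supported on the set theoretic composition of the supports, and it can be computed locally on that set.

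\section{Direct factors of Jacobian varieties}

This section treats abelian varieties, and serves as a model for the next one. We use Voevodsky's category of geometric motives with integral coefficients \cite{mvw}. It is idempotent complete and contains the Chow motives as a full subcategory. The motive of a smooth variety $X$ in it is written $M(X)$.

Let $C_1,\ldots,C_r$ be smooth projective connected curves. Let $U_s\subset C_s$ be the complement of a point and fix $b_s\in U_s$. For $m=(m_1,\ldots,m_r)$ put $|m|=\sum m_s$ and $X_m=\prod U_s^{(m_s)}$. Let $\nu_a: X_m\to X_a$ be the finite correspondence which sends a family of points to the sum of its subfamilies of multidegree $a$. It is zero unless $a\leq m$. The composition $\nu_{a'}\circ\nu_a$ is a multiple of $\nu_{a'}$.

\begin{lem}\label{lem dold}
There are idempotents $e_a$ of $M(X_a)$, with images $W_a$, such that
\[
(e_a\nu_a)_{a\leq m}: M(X_m)\longrightarrow \bigoplus_{a\leq m}W_a
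\]
is an isomorphism compatible with adding base points. The rational homology of $W_a$ lies in degree $|a|$.
\end{lem}

\begin{proof}
By taking tensor products we may assume $r=1$. Let $\iota$ add the base point, so that $\nu_a\iota=\nu_a+\iota\nu_{a-1}$. Suppose that the $e_a$ with $a<m$ have been constructed and satisfy $e_a\iota=0$. Then $(e_a\nu_a)_{a<m}\circ\iota$ is the isomorphism for $m-1$. Hence $M(X_m)$ is the direct sum of the image of $\iota$ and the kernel of $(e_a\nu_a)_{a<m}$. We let $e_m$ be the projector onto the second summand. The last statement follows from $\HH_*(U^{(m)},\Q)=\bigoplus_{a\leq m}\bigwedge^a\HH_1(U,\Q)$.
\end{proof}

\begin{thm}\label{thm jac}
Let $A$ be a direct factor of $J=\prod\mathrm{Jac}(C_s)$. Then $A$ has an integral Chow--K\"unneth decomposition.
\end{thm}

\begin{proof}
Take $m_s\geq 2g(C_s)$. The Abel--Jacobi map $X_m\to J$ based at the $b_s$ is then a torsor under a vector bundle. Hence $M(J)=\bigoplus W_a$, and this decomposition does not change when $m$ is increased.

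Let $\epsilon$ be an idempotent endomorphism of $J$ with image $A$. We claim that its component $W_b\to W_l$ vanishes for $|b|>|l|$. As $U_s$ is affine, the map $x\mapsto\epsilon(x-b_s)$ lifts to a morphism $f:U_s\to X_m$. Define $F_a:X_a\to X_{|a|m}$ by $F_a(\sum x_i)=\sum f(x_i)$. Then $F_m$ covers $\epsilon$. Put
\[
g_a=\sum_{a'\leq a}(-1)^{|a|-|a'|}\,\nu_l\circ F_{a'}\circ\nu_{a'}:X_a\longrightarrow X_l .
\]
By inclusion and exclusion, $g_a(\sum x_i)$ is the sum of those subfamilies of $\sum f(x_i)$ of multidegree $l$ which take at least one point from each $f(x_i)$. Thus $g_a=0$ for $|a|>|l|$, and $\nu_l\circ F_m=\sum_a g_a\circ\nu_a$. By Lemma \ref{lem dold}, $\nu_a$ vanishes on $W_b$ when $|b|>|a|$. This proves the claim.

So $\epsilon$ is triangular for the grading by $|a|$, and its diagonal part $\epsilon_0$ is idempotent. The element $u=\epsilon\epsilon_0+(1-\epsilon)(1-\epsilon_0)$ is unitriangular and satisfies $\epsilon u=u\epsilon_0$. Hence $\h(A)$ is isomorphic to the image of $\epsilon_0$, which is a sum of motives with homology in a single degree.
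\end{proof}

\section{The Hilbert scheme of a surface}

Here we split off from $\h(S^{[n]})$ the contributions of a point and of the fundamental class of $S$. Let $S$ be a smooth projective connected surface. Fix $o\in S$ and put $U=S\setminus\{o\}$. The $0$-cycle of a subscheme $\xi\in S^{[n]}$ is denoted $[\xi]$. A partition $\lambda$ has size $|\lambda|$ and length $\ell(\lambda)$.

Let $P_i\subset S^{[i]}$ be the variety of subschemes supported at $o$. By Ellingsrud and Str\o mme \cite{es1} it has a cellular decomposition, with one cell $C_\lambda$ of dimension $i-\ell(\lambda)$ for each partition $\lambda$ of $i$.

\begin{lem}\label{lem dual}
There are homogeneous integral polynomials $a_\lambda\in\CH^*(S^{[i]})$ in the Chern classes of the tautological bundle $\cO^{[i]}$ such that $\deg(a_\kappa\cdot\overline{C}_\lambda)=\delta_{\kappa\lambda}$.
\end{lem}

\begin{proof}
The restriction of $\cO^{[i]}$ to $P_i$ depends only on the completed local ring at $o$. We may therefore compute in $(\mathbb{A}^2)^{[i]}$, whose integral cohomology ring is generated by the Chern classes of $\cO^{[i]}$; see \cite{es2}. The Hilbert--Chow morphism is proper and $(\mathbb{A}^2)^{(i)}$ is a cone, so this ring restricts isomorphically onto $\HH^*(P_i,\Z)$. The latter is dual to the free group on the cells.
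\end{proof}

Let $\Sigma\subset S^{[n-i]}\times S^{[i]}\times S^{[n]}$ be the closure of the graph of $(\eta,\zeta)\mapsto\eta\sqcup\zeta$. This map is defined and \'etale where $\eta$ and $\zeta$ are disjoint. All points $(\eta,\zeta,\xi)$ of $\Sigma$ satisfy $[\xi]=[\eta]+[\zeta]$. For $|\lambda|=i\geq1$ we define
\[
\mu_\lambda=p_{13,*}(\Sigma\cdot p_2^*\overline{C}_\lambda): S^{[n-i]}\to S^{[n]},\qquad
\nu_\lambda={}^t\big(p_{13,*}(\Sigma\cdot p_2^*a_\lambda)\big): S^{[n]}\to S^{[n-i]}.
\]
The first raises dimensions by $i-\ell(\lambda)$, and the second lowers them by the same amount.

\begin{defn}
A correspondence $S^{[m]}\to S^{[n]}$ is \textit{$o$-admissible} if it is supported on the closed set of pairs $(\eta,\xi)$ with $[\xi]\leq[\eta]$ away from $o$. A correspondence $T\to S^{[n]}$ from a smooth projective variety has \textit{order at least $i$} if it is supported on the set of pairs $(t,\xi)$ with $[\xi]\geq i\,o$.
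\end{defn}

Admissible correspondences are closed under composition. Both $\mu_\lambda$ and $\nu_\lambda$ are admissible, and composition with $\mu_\lambda$ on the left raises the order by $|\lambda|$.

\begin{lem}\label{lem factor}
A correspondence $T\to S^{[n]}$ of order at least $i\geq1$ has the form $\sum_{|\lambda|\geq i}\mu_\lambda\circ\Gamma_\lambda$.
\end{lem}

\begin{proof}
The locus $[\xi]\geq i\,o$ is the disjoint union of the strata $Y_\lambda=U^{[n-|\lambda|]}\times C_\lambda$ with $|\lambda|\geq i$. Order them by decreasing $|\lambda|$, and then by the cellular filtration, so that all initial unions are closed. Suppose that a cycle $\Gamma$ is supported over $Y_\lambda$ and the preceding strata. By homotopy invariance its restriction to $T\times Y_\lambda$ is pulled back from $T\times U^{[n-|\lambda|]}$. Extend the latter cycle to a cycle $\Gamma_\lambda$ on $T\times S^{[n-|\lambda|]}$.

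Over $U^{[n-|\lambda|]}$ the correspondence $\mu_\lambda$ is $\eta\mapsto\eta\sqcup\overline{C}_\lambda$, and the rest of its support has order greater than $|\lambda|$. So $\mu_\lambda\circ\Gamma_\lambda$ is supported over the same union of strata as $\Gamma$, and agrees with it on $T\times Y_\lambda$. We conclude by localization and induction.
\end{proof}

\begin{lem}\label{lem triangular}
If $|\kappa|<|\lambda|$, then $\nu_\kappa\circ\mu_\lambda$ has order at least one. If $|\kappa|=|\lambda|$, then $\nu_\kappa\circ\mu_\lambda-\delta_{\kappa\lambda}\Delta$ has order at least one.
\end{lem}

\begin{proof}
The composition is computed on the set of $(\eta,\zeta,\xi,\eta',\zeta')$ with $(\eta,\zeta,\xi)$ and $(\eta',\zeta',\xi)$ in the respective $\Sigma$, and $\zeta\in\overline{C}_\lambda$. We restrict to the open set $o\notin\eta'$. There $[\zeta']\geq|\lambda|\,o$, so this open set is empty if $|\kappa|<|\lambda|$.

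If $|\kappa|=|\lambda|$, then $\zeta'$ is supported at $o$ and $o\notin\eta$. Hence $\xi=\eta\sqcup\zeta=\eta'\sqcup\zeta'$, which forces $\eta'=\eta$ and $\zeta'=\zeta$. Since the sum map is \'etale, the cycle we obtain is $U^{[n-|\lambda|]}\times(a_\kappa\cdot\overline{C}_\lambda)$. Its push-forward is $\delta_{\kappa\lambda}$ times the diagonal.
\end{proof}

\begin{prop}\label{prop split}
There are $o$-admissible idempotents $e_n\in\End(\h(S^{[n]}))$, with images $N_n$, such that the following statements hold.
\begin{enumerate}[(i)]
\item $1-e_n$ has order at least one, and $e_n\circ\Gamma=0$ for every $\Gamma$ of order at least one.
\item There is an isomorphism $\bigoplus_{|\lambda|\leq n}N_{n-|\lambda|}\otimes\LL^{|\lambda|-\ell(\lambda)}\cong\h(S^{[n]})$, the empty partition included. The components of this isomorphism and of its inverse are $o$-admissible.
\end{enumerate}
\end{prop}

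\begin{proof}
We put $e_0=1$ and use induction on $n$. Let $B$ be the sum in (ii) over the non-empty partitions. Consider
\[
\mu=(\mu_\lambda e_{n-|\lambda|}):B\to\h(S^{[n]}),\qquad \nu=(e_{n-|\kappa|}\nu_\kappa):\h(S^{[n]})\to B.
\]
By Lemma \ref{lem triangular} and (i) for smaller $n$, the matrix $\nu\mu$ is unitriangular. Its inverse is an integral polynomial in it. So
\[
e_n=1-\mu(\nu\mu)^{-1}\nu
\]
is an admissible idempotent, (ii) holds, and $1-e_n$ has order at least one.

By Lemma \ref{lem factor} it remains to prove $e_n\mu_\lambda=0$. We have $e_n\mu_\lambda e_{n-|\lambda|}=0$ by construction. The correspondence $\mu_\lambda(1-e_{n-|\lambda|})$ has order greater than $|\lambda|$. So it is killed by $e_n$, by Lemma \ref{lem factor} and descending induction on $|\lambda|$.
\end{proof}

We recall the rational theory of de Cataldo and Migliorini \cite{dcm}. For a partition $\alpha$ of $k$, let $\Gamma_\alpha\subset S^{\ell(\alpha)}\times S^{[k]}$ be the variety defined by $[\xi]=\sum\alpha_jx_j$. It raises dimensions by $k-\ell(\alpha)$, and there are rational numbers $c_\alpha$ with
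\begin{equation}\label{eq dcm}
\Delta_{S^{[k]}}=\sum_\alpha c_\alpha\,\Gamma_\alpha\circ{}^t\Gamma_\alpha,\quad\text{in }\CH^{2k}(S^{[k]}\times S^{[k]})_\Q.
\end{equation}

\begin{thm}\label{thm Hilb}
There are direct summands $\Lambda_k$ of $\h(S^{[k]})$ such that
\[
\h(S^{[n]})\cong\bigoplus_{|\lambda|+|\kappa|\leq n}\Lambda_{n-|\lambda|-|\kappa|}\otimes\LL^{|\lambda|-\ell(\lambda)+|\kappa|+\ell(\kappa)}
\]
for all $n$. If $\HH_1(S,\Z)=0$, then the homology of $\Lambda_k$ lies in degree $2k$, and $S^{[n]}$ has an integral Chow--K\"unneth decomposition.
\end{thm}

\begin{proof}
Choose a second point $o'\neq o$, and let $e'_n$ be the idempotents of Proposition \ref{prop split} for $o'$. Let $\gamma:S^{[m]}\to S^{[n]}$ be $o'$-admissible. On its support $o\in\xi$ implies $o\in\eta$. Hence ${}^t\gamma\circ(1-e_n)$ has order at least one at $o$, and
\[
e_m\circ{}^t\gamma=e_m\circ{}^t\gamma\circ e_n .
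\]
It follows that $\gamma\mapsto e_m\circ{}^t\gamma$ is an additive contravariant functor on $o'$-admissible correspondences, sending $S^{[m]}$ to $N_m$. In particular $f_k=e_k\circ{}^te'_k$ is idempotent. Let $\Lambda_k$ be its image. Applying the functor to Proposition \ref{prop split}(ii) for $o'$ gives
\[
N_m\cong\bigoplus_{|\kappa|\leq m}\Lambda_{m-|\kappa|}\otimes\LL^{|\kappa|+\ell(\kappa)},
\]
because ${}^t\nu_\kappa$ raises dimensions by $|\kappa|+\ell(\kappa)$. This proves the first statement.

Now assume $\HH_1(S,\Z)=0$. Write $\Delta_S=S\times o+o'\times S+\pi$, so that $\pi$ projects onto $\HH_2(S)$. Insert $\Delta_S^{\otimes\ell(\alpha)}$ in the middle of each term of \eqref{eq dcm} and expand. A term with a factor $S\times o$ is killed by $e_k$ on the left. A term with a factor $o'\times S$ is killed by ${}^te'_k$ on the right. Therefore, with rational coefficients,
\begin{equation}\label{eq rho}
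f_k=e_k\circ\rho_k\circ{}^te'_k,\qquad\text{where }\rho_k=\sum_\alpha c_\alpha\,\Gamma_\alpha\circ\pi^{\otimes\ell(\alpha)}\circ{}^t\Gamma_\alpha .
\end{equation}
The image of $\rho_k$ on homology lies in degree $2k$, and so does that of $f_k$. Finally, the cohomology of $S$ is torsion free, hence so is that of $S^{[n]}$ by Totaro \cite{totaro}. Grouping the summands by degree gives an integral Chow--K\"unneth decomposition.
\end{proof}

\section{The case of a $K3$ surface}

From here to the end of Section \ref{sec deform}, $S$ is a projective $K3$ surface. Let $\mathfrak{o}$ be the class of a point on a rational curve. It defines a Chow--K\"unneth decomposition of $S$, which is multiplicative by Beauville and Voisin \cite{bv}. Vial \cite{vial} transports the product decompositions of the $S^{\ell}$ to $S^{[n]}$ by the $\Gamma_\alpha$. He proves that the resulting self-dual rational decomposition is multiplicative.

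\begin{thm}\label{thm K3}
If $o$ and $o'$ have class $\mathfrak{o}$, then the decomposition of Theorem \ref{thm Hilb} becomes Vial's decomposition after tensoring with $\Q$.
\end{thm}

\begin{proof}
We use rational coefficients. Call a correspondence between products of Hilbert schemes \textit{graded} if it respects Vial's decompositions, with the shift prescribed by its dimension. Graded correspondences are closed under composition, products and transposition.

First, $\Sigma:S^{[n-i]}\times S^{[i]}\to S^{[n]}$ is graded. By \eqref{eq dcm} it is enough to consider ${}^t\Gamma_\gamma\circ\Sigma\circ(\Gamma_\alpha\times\Gamma_\beta)$. This is a cycle of dimension $a+b$ on $S^a\times S^b$, where $a=\ell(\alpha)+\ell(\beta)$ and $b=\ell(\gamma)$. On its support the two tuples have the same underlying set. That locus has dimension at most $2\min\{a,b\}$, and its components of dimension $a+b$ are graphs of permutations. These are graded.

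Next, ${}^t\Gamma_\alpha(\overline{C}_\lambda)$ is supported at $(o,\ldots,o)$, so $\overline{C}_\lambda$ is graded. Voisin \cite[Proposition 2.6]{voisin} shows that ${}^t\Gamma_\alpha$ sends a polynomial in the Chern classes of $\cO^{[i]}$ to a polynomial in diagonals and pull-backs of $\mathfrak{o}$. So $a_\lambda$ is graded too.

Hence $\mu_\lambda$, $\nu_\lambda$ and all the morphisms built from them in the last section are graded. Since $\rho_k$ factors through Vial's summand of degree $2k$, equation \eqref{eq rho} shows that $\Lambda_k$ lies in this summand. Thus each of our summands lies in Vial's summand of the same degree.
\end{proof}

\section{A tautological formula for the K\"unneth projectors}

The cycles used so far do not deform with $S^{[n]}$. We now express the cohomological projectors through Chern classes instead.

Fix $n$. Let $Z_a\subset S\times S^{[a]}$ be the universal subscheme and let $I_a$ be its ideal. We write $\chi$ for the $K$-theory class of the relative $\mathrm{RHom}$ along $S$, and put
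\begin{gather*}
\cK_a=-\chi(\cO_o,\cO_{Z_a}),\qquad \cR_{a,b}=\chi(\cO_{Z_a},\cO_{Z_b}),\\
\cE_{a,b}=-\chi(I_a,I_b)=(\cO^{[a]})^\vee+\cO^{[b]}-\cR_{a,b}-2 .
\end{gather*}
Then $c_2(\cK_a)$ is the class of the locus of subschemes containing $o$.

\begin{defn}
For $0\leq a,b\leq n$, let $R(a,b)\subset\HH^*(S^{[a]}\times S^{[b]},\Z)$ be the subring generated by the Chern classes of $\cO^{[a]}$, $\cO^{[b]}$, $\cK_a$, $\cK_b$ and $\cR_{a,b}$. A cohomological correspondence is \textit{tautological} if it is a sum of compositions of elements of these rings.
\end{defn}

By Serre duality, the transpose of a tautological correspondence is tautological.

Let $\q_k(\alpha)$, for $k\geq1$ and $\alpha\in\HH^*(S,\Q)$, be Nakajima's creation operators \cite{nakajima}. They identify $\bigoplus_a\HH^*(S^{[a]},\Q)$ with a polynomial ring, whose variables are the $\q_k(\alpha)$ with $\alpha$ in a basis. The variable $\q_k(\alpha)$ raises $a$ by $k$ and has degree $2k-2+\deg\alpha$. Its transpose is the derivation sending $\q_j(\beta)$ to $\pm k\delta_{jk}\int_S\alpha\beta$. For the classes of degree $0$ and $4$ we use the variables
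\[
y_k=(-1)^{k-1}\q_k(1)/k,\qquad z_k=\q_k([o]).
\]
Then ${}^ty_k=\pm\partial/\partial z_k$ and ${}^tz_k=\pm\partial/\partial y_k$. Define $h_{k,l}$ by
\[
\exp\Big(t\sum_{j\geq1}y_js^j\Big)=\sum_{k,l}h_{k,l}\,s^kt^l .
\]
We need the following result. It is the case of the trivial line bundle, with $\C^*$ scaling its fibres, of the vertex operator formula for the Ext bundle.

\begin{thm}[Carlsson--Okounkov \cite{co}]\label{thm co}
For $a\leq b$ and $0\leq l\leq a+b$, we have
\[
c_{a+b-l}(\cE_{a,b})=\sum_{j=0}^a\ \sum_{l'+l''=l}(-1)^{j-l''}\,h_{b-a+j,l'}\circ{}^th_{j,l''}
\]
as maps $\HH^*(S^{[a]},\Q)\to\HH^*(S^{[b]},\Q)$. \hfill$\square$
\end{thm}

The signs will play no role. For $a=b$ one recovers Markman's identities $c_{2a}(\cE_{a,a})=[\Delta]$ and $c_{2a-1}(\cE_{a,a})=0$; see \cite{markman gen}.

\begin{lem}\label{lem taut}
The K\"unneth projectors of $S^{[n]}$ are tautological.
\end{lem}

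\begin{proof}
All operators below are taken between Hilbert schemes of at most $n$ points. In Theorem \ref{thm co} the term $j=0$ is $h_{b-a,l}$ on $S^{[a]}$. The other terms involve only operators $h_{k,l}$ with a smaller source, and their transposes. By induction on $a$, all $h_{k,l}$ are tautological.

The difference $h_{kl,l}-y_k^l/l!$ is a sum of products of operators $y_j^m/m!$ with $m<l$. By induction on $l$, all $y_k^l/l!$ are tautological.

Multiplication by $c_2(\cK_a)$ is tautological, since $[\Delta]\in R(a,a)$. On the correspondence defining $\q_k$ we have $[\xi]=[\eta]+kx$. Hence $[c_2(\cK),\q_k(1)]=k\,\q_k([o])$, and $z_k=\pm[c_2(\cK),y_k]$ is tautological.

After taking transposes we see that the operators
\[
\frac{y_k^l}{l!}\,\frac{\partial^l}{\partial y_k^l}\qquad\text{and}\qquad z_k^l\,\frac{1}{l!}\frac{\partial^l}{\partial z_k^l}
\]
on $\HH^*(S^{[n]})$ are tautological. They multiply a monomial by $\binom{m}{l}$, where $m$ is its exponent in $y_k$, respectively in $z_k$. Every integer valued function on $\{0,\ldots,n\}$ is an integral combination of the functions $\binom{m}{l}$. So the projector onto the monomials with prescribed exponents in all the $y_k$ and $z_k$ is tautological. A monomial with $r$ factors $y_k$ and $s$ factors $z_k$ in total has degree $2n-2r+2s$, and the lemma follows.
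\end{proof}

The smaller Hilbert schemes are not available on a deformation of $S^{[n]}$. We remove them by running the recursion of Ellingsrud, G\"ottsche and Lehn \cite{egl} upwards.

\begin{prop}\label{prop taut}
The K\"unneth projectors of $S^{[n]}$ are sums of compositions of elements of $R(n,n)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem taut} it suffices to show, for $m<n$, that $R(m,b)\circ R(a,m)$ lies in the group generated by $R(m+1,b)\circ R(a,m+1)$.

Let $Y\subset S^{[m]}\times S^{[m+1]}$ be the variety of pairs $\eta\subset\xi$ with residual point $o$. Let $\varphi$ and $\psi$ be the two projections and let $\cL$ be the line bundle with fibre $I_\eta/I_\xi$. Then $\psi_*[Y]=c_2(\cK_{m+1})$. Restricting the Segre class formula of \cite[\S1]{egl} to $o$ gives $\varphi_*\big(c_1(\cL)^j\big)=(-1)^jc_j(-\cK_m)$. On $S\times Y$ we have $\cO_{Z_{m+1}}=\cO_{Z_m}+\cO_o\boxtimes\cL$ in $K$-theory. Omitting pull-backs, this gives
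\begin{align*}
\cO^{[m+1]}&=\cO^{[m]}+\cL, & \cK_{m+1}&=\cK_m,\\
\cR_{a,m+1}&=\cR_{a,m}-\cK_a^\vee\otimes\cL, & \cR_{m+1,b}&=\cR_{m,b}-\cL^{-1}\otimes\cK_b .
\end{align*}

Let $f$ be an integral polynomial in the generators of $R(a,m)$ and $R(m,b)$, and let $f_m$ be its value on $S^{[a]}\times S^{[m]}\times S^{[b]}$. Define the weight of $f$ to be its degree in the Chern classes of $\cO^{[m]}$, $\cR_{a,m}$ and $\cR_{m,b}$, with $c_j$ counted as $j$. The formulas above give
\[
\int_{S^{[m+1]}}f_{m+1}\cdot c_2(\cK_{m+1})=\int_Y\psi^*f_{m+1}=\int_{S^{[m]}}f_m+\int_{S^{[m]}}f'_m ,
\]
where $f'$ is an integral polynomial of smaller weight, and $f'=0$ if the weight of $f$ is zero. We conclude by induction on the weight.
\end{proof}

\section{Deformations of the Hilbert scheme}\label{sec deform}

We now carry the projectors over to deformations. Let $n\geq2$, $r=2n-2$ and $M_0=S^{[n]}$. We write $\cE=\cE_{n,n}$ and $\cK=\cK_n$. Let $\delta=-c_1(\cO^{[n]})$ be half the exceptional divisor and let $q$ be the Beauville--Bogomolov form. The class $\cE$ has rank $r$, and $c_1(\cE)=p_1^*\delta-p_2^*\delta$.

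\begin{thm}\label{thm deform}
There is a positive integer $N$, depending only on $n$, with the following property. Let $M$ be a projective variety of $K3^{[n]}$-type, and identify $\HH^2(M,\Z)$ with $\HH^2(M_0,\Z)$ by a parallel transport. If $M$ has a divisor class congruent to $\delta$ modulo $N$, then $M$ has the integral K\"unneth property.
\end{thm}

For a class $x$ of rank $r$ put $\kappa(x)=\ch(x)\exp(-c_1(x)/r)$. This also makes sense for twisted sheaves. We have $\cE=[E]-[\cO_\Delta]$, where $E$ is the relative $\mathrm{Ext}^1$ sheaf. It is reflexive, and locally free off the diagonal. We rely on the next two results.

\begin{thm}[Markman \cite{markman bb}; Markman--Mehrotra--Verbitsky \cite{mmv}]\label{thm markman}
Every parallel transport $\HH^2(M_0,\Z)\cong\HH^2(M,\Z)$ is induced by a deformation along which $E$ deforms flatly, as a twisted sheaf locally free off the diagonal, to a twisted sheaf $E_M$ on $M\times M$. In particular $\kappa(E_M)=\kappa(E)$, and the class of $\mathbb{P}(E_M)$ in $\HH^2(M\times M,\Z/r)$ is that of $\mathbb{P}(E)$. \hfill$\square$
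\end{thm}

\begin{thm}[Mongardi--Ottem \cite{mo}]\label{thm mo}
On a projective variety of $K3^{[n]}$-type, every integral Hodge class in $\HH_2$ is the class of a $1$-cycle. \hfill$\square$
\end{thm}

We use the deformation of Theorem \ref{thm markman} to identify the cohomology and the topological $K$-theory of $M$ with those of $M_0$. Both are torsion free. The first step is to bound the denominators independently of the polarization. The use of $\kappa(\cE)$ here follows \cite{cm}.

\begin{lem}\label{lem D}
There is a positive integer $D$, depending only on $n$, with the following property. If $M\times M$ carries an algebraic $K$-theory class $\cE'$ with $\kappa(\cE')=\kappa(\cE)$, then all $D\,\pi^i_{M,\mathrm{hom}}$ are algebraic.
\end{lem}

\begin{proof}
Call a class on a power of $M_0$ \textit{universal} if it is obtained from the point class and the components of $\kappa(\cE)$ by rational linear combinations, products, and pull-backs and push-forwards along projections and diagonals. The components of $\kappa(\cE')$ are algebraic with denominators bounded in terms of $n$. So it suffices to show that the K\"unneth projectors are universal.

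Let $v$ be the Mukai vector of an ideal of colength $n$, so that $\langle v,v\rangle=r$. Multiply the Mukai vector of $I_n$ by the exponential of a class in $\HH^2(M_0,\Q)$, and write the result as $\sum u_a$ with $u_a\in\HH^*(S,\Q)\otimes\HH^{2a}(M_0,\Q)$. We choose that class so that $\langle v,u_1\rangle=0$. Then $u_0=v$, and $u_1$ induces the Mukai isometry $v^\perp\cong\HH^2(M_0,\Q)$. By Riemann--Roch,
\[
\kappa(\cE)=\sum_{a,b}(-1)^a\,\Omega_{a,b},\qquad \Omega_{a,b}=\langle u_a,u_b\rangle\in\HH^{2a}(M_0,\Q)\otimes\HH^{2b}(M_0,\Q).
\]

Restriction to a point shows that $\Omega_{a,0}$ and $\Omega_{0,b}$ are universal. Hence so is $\Omega_{1,1}$, which is the tensor dual to $q$. Let $q^\vee$ be its restriction to the diagonal. Applying the Laplacian $n-1$ times to the Fujiki relation gives $\int(q^\vee)^{n-1}xy=c\,q(x,y)$ with $c\neq0$. Put $w=c^{-1}(q^\vee)^{n-1}$. Then $\Omega_{1,1}\cdot p_1^*w$ is the projector onto $\HH^2$. Applying it to either factor of $\kappa(\cE)$ shows that $\Omega_{a,1}$ and $\Omega_{1,b}$ are universal. The decomposition $\Q v\oplus v^\perp$ gives
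\[
\Omega_{a,b}=\frac1r\,\Omega_{a,0}\cdot\Omega_{0,b}+p_{13,*}\big(p_{12}^*\Omega_{a,1}\cdot p_2^*w\cdot p_{23}^*\Omega_{1,b}\big),
\]
so all $\Omega_{a,b}$ are universal.

A formal twist by a class $\ell$ of degree two changes $c_{r+2}(\cE)$ by $-\ell\,c_{r+1}(\cE)$, which is zero. Thus $[\Delta]=c_{2n}(\cE)$ is a polynomial in the components of $\kappa(\cE)$, hence in the $\Omega_{a,b}$. These are bihomogeneous, so each K\"unneth component of $[\Delta]$ is a polynomial in them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm deform}]
Fix $e$ with $2^e>4n$. A topological line bundle $L$ on $M_0$ satisfies $(L-1)^{2n+1}=0$. So there is a multiple $N'$ of $D^e$, depending only on $n$, such that $L^{N'}\equiv1$ modulo $D^e$ in topological $K$-theory for all $L$. We take $N=rN'$. Let $h=\delta+Nx$ be a divisor class on $M$, and let $L$ be the topological line bundle with $c_1(L)=x$. We construct algebraic approximations to $\cE$, $\cK$ and $\cO^{[n]}$.

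\textit{The class $\cE$.} Put $\cE'=\cE\otimes(L^{N'}\boxtimes L^{-N'})$. Then $\cE'\equiv\cE$ modulo $D^e$, and $c_1(\cE')=p_1^*h-p_2^*h$. By Theorem \ref{thm markman}, the class of $\mathbb{P}(E_M)$ modulo $r$ is the reduction of this divisor class. So its Brauer class vanishes, and we may take $E_M$ to be an untwisted coherent sheaf, which is algebraic by GAGA. The difference $c_1(E_M)-c_1(\cE')$ is $r$ times an integral Hodge class. After twisting $E_M$ by a line bundle it is zero. Then $[E_M]-[\cO_\Delta]$ and $\cE'$ have the same Chern character. Hence $\cE'$ is algebraic on $M\times M$, and Lemma \ref{lem D} applies.

\textit{The class $\cK$.} Let $\tau\cong\mathbb{P}^1$ be a general fibre of the exceptional divisor of $M_0$, and put $\gamma=[\cO_\tau(-1)]$. Along $\tau$ the subscheme varies at a single point of $S$, and $\cO^{[n]}|_\tau$ has degree one. Therefore, in topological $K$-theory,
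\[
p_{2,*}(\cE\cdot p_1^*\gamma)=\pm\chi(\cO_o,I_n)=\pm(1+\cK).
\]
Embed $\HH_2(M,\Z)$ in $\HH^2(M,\Q)$ by means of $q$. Then $\tau=\delta/r$, so $h/r=\tau+N'x$ is an integral Hodge class in $\HH_2(M)$. By Theorem \ref{thm mo} it is the class of a $1$-cycle. Adding a multiple of a point, we get an algebraic $K$-theory class $\gamma'$ with $\ch(\gamma')=h/r$. Since $\ch(\gamma)=\tau$, and every class in $\HH_2(M,\Z)$ is the Chern character of a topological class, we have $\gamma'\equiv\gamma$ modulo $N'$. The class $p_{2,*}(\cE'\cdot p_1^*\gamma')$ is algebraic. Hence $\cK$ is congruent modulo $D^e$ to an algebraic class on $M$.

\textit{The class $\cO^{[n]}$.} The restriction of $\cE$ to $\{\mathrm{pt}\}\times M_0$ is $\cO^{[n]}+n\cK+n-2$. So $\cO^{[n]}$ is also congruent modulo $D^e$ to an algebraic class on $M$.

Now let $p$ be a prime dividing $D$. As $p^e>4n$, two $K$-theory classes on $M\times M$ which are congruent modulo $p^e$ have the same Chern classes modulo $p$. Thus every element of $R(n,n)$ is congruent modulo $p$ to an algebraic class. Let
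\[
A\subset H=\HH^{4n}(M\times M,\Z)=\bigoplus_j\End(\HH^j(M,\Z))
\]
be the subring of algebraic classes. By Proposition \ref{prop taut} there is an $a\in A$ with $a\equiv\pi^i_{M,\mathrm{hom}}$ modulo $p$. The powers $a^{p^k}$ lie in $A$ and converge $p$-adically to $\pi^i_{M,\mathrm{hom}}$. So the image of $\pi^i_{M,\mathrm{hom}}$ in the finitely generated group $H/A$ is divisible by every power of $p$. This holds for all $p$ dividing $D$, and the image is killed by $D$. It is therefore zero.
\end{proof}

\begin{cor}\label{cor families}
For every $n\geq2$ there are infinitely many $20$-dimensional families of polarized varieties of $K3^{[n]}$-type all of whose members have the integral K\"unneth property. Let $M$ be such a member. If the homologically trivial elements of the ring $\CH^{2n}(M\times M)$ are nilpotent, then $M$ has an integral Chow--K\"unneth decomposition, and hence a birational one.
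\end{cor}

\begin{proof}
Let $\ell\in\HH^2(M_0,\Z)$ be induced by an ample class of $S$. For $k\gg0$ the class $kN\ell-\delta$ is primitive and ample, and its square tends to infinity with $k$. Its negative is congruent to $\delta$ modulo $N$. So Theorem \ref{thm deform} applies to every polarized deformation of $(M_0,kN\ell-\delta)$. The last statement holds because orthogonal idempotents lift along a nil ideal.
\end{proof}

\section{Lines on cubic threefolds and cubic fourfolds}

In this last section we complete Shen's birational projector on the variety of lines to a decomposition of the whole motive.

Let $X$ be a smooth cubic hypersurface of dimension $d=3$ or $4$, with hyperplane class $h$, a point $x$ and a line $l$. Let $F$ be its variety of lines, whose cohomology is torsion free. The universal line gives correspondences $\Phi:X\to F$ and $\Psi={}^t\Phi$. The map $\Phi:\HH^d(X,\Z)\to\HH^{d-2}(F,\Z)$ is an isomorphism. See \cite{huybrechts} for these facts.

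\begin{thm}\label{thm cubic}
If $X$ has an integral cohomological decomposition of the diagonal, for instance if it is stably rational, then $F$ has an integral Chow--K\"unneth decomposition.
\end{thm}

\begin{proof}
The correspondence $p=\Delta_X-x\times X-X\times x-l\times h-h\times l$ is a symmetric idempotent. It projects onto $\HH^d(X)$ and kills the cycles $X$ and $h$. Under our hypothesis, Shen \cite[proof of Theorem 8.1]{shen} constructs $\theta\in\CH_{d-2}(F\times F)$ with
\[
\Psi\circ\theta\circ\Phi=\Delta_X-(x\times X+X\times x)-\sum(D\times C+C\times D)-\Xi,\quad\text{in }\CH_d(X\times X).
\]
Here the $D$ are divisors and the $C$ are $1$-cycles. The term $\Xi$ occurs only for $d=4$, and is a sum of products of $2$-cycles.

For $d=4$ the group $\CH_2(X)$ injects into cohomology \cite{bs}. Theorem \ref{thm mo} then shows that $\Psi:\CH_1(F)\to\CH_2(X)$ is onto. So we can absorb $\Xi$ by adding products of $1$-cycles to $\theta$. As $\mathrm{Pic}(X)=\Z h$, we get $p\Psi\theta\Phi p=p$. Hence $\pi=\Phi p\Psi\theta$ is an idempotent, with image $\HH^{d-2}(F)$ on cohomology.

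The cycle $\Psi\circ\Phi$ is the locus of pairs of points lying on a line of $X$. This is a complete intersection of divisors of bidegrees $(2,1)$ and $(1,2)$ in $X\times X$. Each monomial of its class has a factor $X$ or $h$, so $p\Psi\Phi p=0$. It follows that ${}^t\pi\circ\pi=0$.

Choose $o\in F$ and put $(p_1,p_2,p_3,p_4)=(o\times F,\ \pi,\ {}^t\pi,\ F\times o)$. Then $p_jp_i=0$ for $j>i$. Indeed, we have just treated $(i,j)=(2,3)$, and the other cases hold because $\CH^0(F)$ injects into cohomology. Therefore the elements
\[
p'_i=(1-p_1)\cdots(1-p_{i-1})\,p_i,\qquad 1\leq i\leq 4,
\]
are orthogonal idempotents with the same cohomology classes as the $p_i$. The remaining idempotent $\Delta_F-\sum p'_i$ projects onto the middle cohomology of $F$.
\end{proof}

\end{document}
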